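\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ov}{\mathsf{ov}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\CER}{\mathsf{CER}}
\newcommand{\SCG}{\mathsf{SCG}}
\newcommand{\muhat}{\widehat{\mu}}
\newcommand{\aopt}{\alpha_{\mathsf{opt}}}

\title{Optimal Graph Matching when an Adversary Corrupts Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adversary inspects two correlated Erd\H{o}s-R\'enyi graphs on $n$ nodes and rewires $\gamma n$ nodes, a fraction $\lambda$ of them in the first graph. When only one graph is attacked, the largest fraction of nodes that can be matched correctly is shown to be $\varphi(\gamma)$, the piecewise linear function that interpolates $(1-\gamma)^2$ at $\gamma=0,\frac12,\frac23,\frac34,\dots$. In particular, it is $1-3\gamma/2$ for $\gamma\le 1/2$. For sparse graphs this holds as soon as the intersection graph has diverging average degree.

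When both graphs are attacked, the same formula holds if the edge correlation exceeds $1/2$, and this constant is sharp for sparse graphs. For vanishing correlation, the optimal fraction is the value of an extremal problem on weighted bipartite graphs. Under the same degree condition, a positive fraction can be matched if and only if the correlation is bounded away from zero or $\gamma<1/(1+\sqrt{\lambda(1-\lambda)})$.
\end{abstract}

\tableofcontents

\section{Introduction}

Graph matching asks for the hidden correspondence between the nodes of two networks with correlated edges. It is used to link accounts across social networks~\cite{NS} and proteins across species~\cite{SXB}. In both applications some nodes cannot be trusted, and it is natural to ask how much of the correspondence survives.

Ameen and Hajek~\cite{AH} formalized this question. Their strong adversary observes two graphs, subsampled with probability $s$ from an Erd\H{o}s-R\'enyi graph of density $p$, and rewires $\gamma n$ nodes. Suppose that all these nodes lie in one graph. They proved that the maximum overlap estimator matches $\alpha n$ nodes correctly if $p=C\log(n)/n$ with $C$ large and $\gamma<s(1-\alpha^2)/4$, or if $p$ is constant and $2\gamma-\gamma^2<s^2p(1-p)(1-\alpha^2)/2$. Either condition forces $\gamma<1/4$ and $\alpha<1-2\gamma$. They also showed that this estimator can fail completely when both graphs are attacked.

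\paragraph{Contributions} This work studies the best fraction $\aopt$ that any estimator can guarantee against the strong adversary.
\begin{enumerate}
\item \textit{One corrupt network.} The value of $\aopt$ is found for every $\gamma<1$. It does not depend on $p$ or $s$, and it is always positive. The optimal attack clones uncorrupted nodes.
\item \textit{Two corrupt networks.} Cloning remains optimal when the edge correlation exceeds $1/2$. For weaker correlation, the two sets of corrupt nodes can cooperate and do more harm. The value of $\aopt$ is characterized for vanishing correlation, and the threshold for $\aopt>0$ is found for all correlations.
\end{enumerate}
The optimal estimator lists every plausible explanation of the data and hedges among them with a random matching. A deterministic variant guarantees any fraction below $1-2\gamma$, however the corrupt nodes are split.

\subsection{Related work}

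The correlated Erd\H{o}s-R\'enyi model was introduced in~\cite{PG}. Without an adversary, thresholds are known for exact recovery~\cite{CK,WXY}, almost-exact recovery~\cite{CKMP,WXY} and partial recovery~\cite{DD,Du}. Huang, Song and Yang~\cite{HSY} treat graphs in which only a subset of the nodes is correlated and the rest is random noise.

The closest work is~\cite{AH}, and we know of no later improvement of its guarantees for the strong adversary. Li~\cite{Li} gives a polynomial-time algorithm for Gaussian matrices when an adversary alters a principal minor of order $o(n/\log^{20}n)$. Node corruptions have also been studied for edge density estimation~\cite{AJK,CDHT} and community detection~\cite{LM}.

Several ideas below come from elsewhere. Keeping all plausible explanations is in the spirit of list-decodable learning~\cite{CSV}. The attacks on two networks are families of induced matchings, as in Ruzsa-Szemer\'edi graphs~\cite{RS}, and Lemma~\ref{lem:lift} extends the subset constructions known from that subject~\cite{FHS} and from coded caching~\cite{MN}. Lemma~\ref{lem:round} is a simple form of the swap rounding of~\cite{CVZ}. The three-coloring in the proof of Lemma~\ref{lem:truth} is the device used in~\cite{GRS,AH}.

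\section{Preliminaries}

\paragraph{Notation} The node sets $V_1$ and $V_2$ are disjoint copies of $[n]$, and $a\in\{1,2\}$ indexes the two sides. A matching $M$ is a set of disjoint pairs in $V_1\times V_2$. The partner of a node $v$ on either side is $M(v)$, and $M(\{u,v\})=\{M(u),M(v)\}$. The subgraph of $G$ induced on $U$ is $G[U]$. The parameters $\gamma\in(0,1)$ and $\lambda\in[0,1]$ are fixed, while $p\in(0,1)$ and $s\in(0,1]$ may depend on $n$. Put
\[
\beta_1=\lambda\gamma,\quad \beta_2=(1-\lambda)\gamma,\quad b_a=\lfloor\beta_a n\rfloor,\quad b=b_1+b_2,\quad q=ps,\quad \rho=\frac{s(1-p)}{1-q}.
\]

\subsection{Correlated graphs and the corruption model}

\begin{definition}[$\CER$ model]
Draw a uniform bijection $\pi^*:V_1\to V_2$ and a parent graph on $V_1$ with edge probability $p$. Subsample its edges twice, independently and with probability $s$. The first subsample is $G_1$, and the second, relabeled by $\pi^*$, is $G_2$.
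\end{definition}

Corresponding entries of $G_1$ and $G_2$ are $\mathsf{Bern}(q)$ variables with correlation coefficient $\rho$. Note that $s(1-p)\le\rho\le s$.

\begin{definition}[$\SCG$ model~\cite{AH}]
An adversary is a possibly randomized rule that sees $(G_1,G_2,\pi^*)$, picks sets $\B_a\subseteq V_a$ with $|\B_a|=b_a$, and resets arbitrarily all pairs of $G_a$ that meet $\B_a$. The resulting graphs are $\tG_1$ and $\tG_2$.
\end{definition}

The achievability results assume that
\begin{equation}\label{eq:A}
\limsup_{n\to\infty} p<1\qquad\text{and}\qquad \frac{nps^2\log(1/p)}{\log n}\to\infty. \tag{A}
\end{equation}
For fixed $s$, this covers constant $p$, and $p=C\log(n)/n$ for every $C>0$. For $p=n^{-\Omega(1)}$ it says $nps^2\to\infty$, which almost-exact recovery requires even without an adversary~\cite{CKMP}. For $p=n^{-o(1)}$ it exceeds the threshold of~\cite{WXY} for partial recovery by an arbitrarily slowly growing factor.

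\subsection{Scenarios and estimators}

\begin{definition}[Scenario]
A \emph{scenario} $\omega=(U_1,U_2,M)$ consists of sets $U_a\subseteq V_a$ and a matching $M\subseteq U_1\times U_2$. Write $U=U_1\cup U_2$. The scenario is \emph{admissible} if $|U_a|=n-b_a$ and $|M|\ge n-b$. A family of scenarios is \emph{consistent} if $M\cap(U_1'\times U_2')\subseteq M'$ for any two members $(U_1,U_2,M)$ and $(U_1',U_2',M')$.
\end{definition}

The \emph{true} scenario has $U_a=V_a\setminus\B_a$ and $M=\pi^*\cap(U_1\times U_2)$. It is admissible. A distribution $P$ on scenarios defines weights and a value,
\[
w_{ij}=P((i,j)\in M),\qquad h_v=P(v\in U),\qquad \nu(P)=\max_{\text{matchings }\mu}\ \sum_{(i,j)\in\mu}w_{ij}.
\]
Nodes $i$ and $j$ are \emph{neighbors}, written $i\sim j$, if $w_{ij}>0$.

Let $f$ be an injection from a set $S$ of nodes of one observed graph to the nodes of the same graph or of the other. Let $d(f)$ be the fraction of pairs $e\subseteq S$ such that both $e$ and $f(e)$ are edges.

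\begin{definition}[Plausibility]
An admissible scenario is \emph{$\delta$-plausible} if, for all such $f$ and $S$ with $|S|\ge\delta n$:
\begin{enumerate}
\item[(a)] $d(f)\ge(1-\delta)ps^2$ if $f\subseteq M$;
\item[(b)] $d(f)\le q^2+\delta ps^2$ if $f\subseteq(U_1\times U_2)\setminus M$, or if $f$ maps $S\subseteq U_a$ into $U_a$ without fixed points;
\item[(c)] the edge density of $\tG_a[S]$ lies in $[(1-\delta)q,(1+\delta)q]$ if $S\subseteq U_a$.
\end{enumerate}
The set of $\delta$-plausible scenarios is $\Omega_\delta$.
\end{definition}

\paragraph{Hedging estimator} If $\Omega_\delta$ is empty, output the empty matching. Otherwise, find the law of a random matching $\mu$ that maximizes $\min_{\omega\in\Omega_\delta}\E|\mu\cap M_\omega|$, and output the rounded matching $\muhat$ of Lemma~\ref{lem:round}.

\subsection{Recovery objectives}

An estimator knows $(n,p,s,\gamma,\lambda)$, observes $(\tG_1,\tG_2)$, and outputs a matching $\muhat$. It may use random bits that the adversary does not see. Its overlap is $\ov(\muhat,\pi^*)=|\muhat\cap\pi^*|$.

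\begin{definition}[Optimal fraction]
An estimator achieves \emph{$\alpha$-recovery} if $\P(\ov(\muhat,\pi^*)\ge\alpha n)\to1$ uniformly over all adversaries. The supremum of the $\alpha\geq 0$ for which such an estimator exists is $\aopt$.
\end{definition}

\section{Main Results}

Define
\[
\varphi(\gamma)=\max_{k\in\{1,2,\dots\}}\frac{2k(1-\gamma)-\gamma}{k(k+1)} .
\]
The $k$-th term is the maximum on $[1-\frac1k,1-\frac1{k+1}]$, and it equals $(1-\gamma)^2$ at both ends of this interval. Thus $\varphi(\gamma)=1-3\gamma/2$ for $\gamma\le1/2$, and $(1-\gamma)^2\le\varphi(\gamma)\le1-\gamma$ for all $\gamma$.

\subsection{Results for one corrupt network or strong correlation}

The impossibility result needs no assumption on $p$ or $s$.

\begin{theorem}\label{thm:clone}
There is an adversary against which every estimator satisfies $\E[\ov(\muhat,\pi^*)]\le\varphi(\gamma)n+6$. Hence $\aopt\le\varphi(\gamma)$.
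\end{theorem}

The main theorem states that this bound is attained. Case (i) is the setting of the guarantees in~\cite{AH}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:A}. Then $\aopt=\varphi(\gamma)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\lambda\in\{0,1\}$;
\item[(ii)] $\liminf\rho>1/2$;
\item[(iii)] $\gamma\le1/2$ and $\liminf s(1-p)>1/3$.
\end{enumerate}
Moreover, under \eqref{eq:A} alone, a deterministic estimator achieves $\alpha$-recovery for any given $\alpha<1-2\gamma$.
\end{theorem}

\subsection{Results for two corrupt networks and weak correlation}

Here the answer involves an extremal problem.

\begin{definition}[Pattern]
A \emph{pattern} is a finite bipartite graph with sides $W_1,W_2$, edge weights $w_e>0$ and node weights $h_v\in[0,1]$, such that
\[
r_v:=\sum_{e\ni v}w_e\le h_v\ \text{ for every node }v,\qquad h_i+h_j\le1+w_{ij}\ \text{ for every edge }ij .
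\]
Put $m=\sum_e w_e$, $c_a=\sum_{v\in W_a}(1-h_v)$ and $c=c_1+c_2$. Let $\nu$ be the largest weight of a matching. The pattern is \emph{feasible at scale} $N>0$ if $|W_a|\le N$ and $c_a\le\beta_aN$ for both $a$, and $m\ge(1-\gamma)N$. The infimum of $\nu/N$ over all feasible patterns and scales is $\psi(\gamma,\lambda)$.
\end{definition}

Let $\gamma_c=1/\bigl(1+\sqrt{\lambda(1-\lambda)}\bigr)$. It equals $2/3$ when the corrupt nodes are split evenly.

\begin{theorem}\label{thm:weak}
Assume \eqref{eq:A} and $\lambda\in(0,1)$.
\begin{enumerate}
\item[(i)] $\aopt\ge\psi(\gamma,\lambda)$, with equality if $s\to0$.
\item[(ii)] If $\gamma\ge\gamma_c$, then $\psi(\gamma,\lambda)=0$. If $\gamma<\gamma_c$, then
\[
\psi(\gamma,\lambda)\ge\frac89\sqrt{\frac{\min(\lambda,1-\lambda)}{\max(\lambda,1-\lambda)}}\,\Bigl(1-\frac{\gamma}{\gamma_c}\Bigr).
\]
\item[(iii)] If $\rho_0=\liminf\rho>0$, then $\aopt\ge\rho_0^2(1-\gamma)^2/2$.
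\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:pos}
Assume \eqref{eq:A}. For every $\lambda\in[0,1]$, one has $\aopt>0$ if and only if $\gamma<\gamma_c$ or $\liminf s>0$.
\end{corollary}

The last theorem shows that the formula $\varphi$ does not extend to all parameters. In particular, the constant $1/2$ in Theorem~\ref{thm:main}(ii) cannot be lowered.

\begin{theorem}\label{thm:sharp}
Assume \eqref{eq:A}, $\lambda\in(0,1)$, $p\to0$ and $s$ fixed, so that $\rho\to s$.
\begin{enumerate}
\item[(i)] If $s<1/2$ and $2/3<\gamma<3/4$, then $\aopt<\varphi(\gamma)$.
\item[(ii)] If $s<1/7$, $\lambda=1/2$ and $\gamma\le1/2$, then $\aopt\le1-26\gamma/17<\varphi(\gamma)$.
\item[(iii)] If $\gamma\ge\gamma_c$, then $s(1-\gamma)^2/2\le\aopt\le2s$.
\end{enumerate}
\end{theorem}

\section{Proof Outlines}

This section derives the theorems from lemmas, all of which are proved in full in the appendices.

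\subsection{The cloning adversary}

A random pair of graphs $(F_1,F_2)$ \emph{follows} a scenario if the entries of $F_1[U_1]$ and $F_2[U_2]$ have the law prescribed by $M$. That is, every entry is $\mathsf{Bern}(q)$, the entries at $e$ and $M(e)$ form a couple with correlation $\rho$ for each pair $e$ of matched nodes in $U_1$, and these couples and the remaining entries are mutually independent. An adversary gains from graphs that follow many scenarios at once.

\begin{lemma}\label{lem:confuse}
Let $P$ be a distribution on scenarios with $|U_a|\ge n-b_a$ and $|M|\ge n-b$. Suppose that one random pair of graphs follows every scenario in its support. Then some adversary forces $\E[\ov(\muhat,\pi^*)]\le\nu(P)+2$ for every estimator.
\end{lemma}

\begin{lemma}\label{lem:realize}
Consider a consistent family in which each pair $e$ of nodes on the same side has at most $D$ distinct images $M_\omega(e)$. Put $x=q/(1-q)$. If $(1+\rho x)^D\le1+x$, then one random pair of graphs follows every scenario of the family. The condition always holds for $D=1$. It holds for large $n$ if $q\to0$ and $\limsup Ds<1$.
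\end{lemma}

\paragraph{Cloning} Suppose that $(F_1,F_2)$ follows every scenario of $P$. Replace each node $v$ by $k_v\ge1$ copies, and join two copies when their originals are adjacent. Turn a scenario into a new one by keeping one uniformly chosen copy of each node of $U$, independently across nodes. The kept nodes induce the same graphs as before, so the new graphs follow every new scenario. A pair $(i,j)$ of weight $w$ becomes $k_ik_j$ pairs of weight $w/(k_ik_j)$.

Consider $m'$ pairs that belong to $M$ in every scenario. Suppose that $b_a'$ extra copies are to be made on side $a$, where $b'=b_1'+b_2'$ satisfies $(k-1)m'\le b'\le km'$. Allot $k-1$ or $k$ extra copies to each pair. Going through the pairs in order, copy the endpoint on side 1 until $b_1'$ copies are made, and the endpoint on side 2 afterwards. At most one pair is copied on both sides, and it contributes at most $1$ to $\nu$. Any other pair with $y\in\{k-1,k\}$ extra copies becomes a star and contributes $\frac1{y+1}=\frac{2k-y}{k(k+1)}$. The total contribution is therefore at most
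\begin{equation}\label{eq:stars}
\frac{2km'-b'}{k(k+1)}+1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:clone}]
Start from a single scenario with $n-b$ matched pairs, $b_2$ unmatched nodes on side 1 and $b_1$ unmatched nodes on side 2, all in $U$. Make $b_a$ extra copies on side $a$ as above, with $k=\lfloor n/(n-b)\rfloor$. Each side now has $n$ nodes, and the new scenarios are admissible. By \eqref{eq:stars}, $\nu(P)\le n\varphi(b/n)+1$. Since $\varphi$ is $\frac32$-Lipschitz and $|b-\gamma n|<2$, this is at most $n\varphi(\gamma)+4$. Apply Lemma~\ref{lem:confuse}.
\end{proof}

\subsection{The hedging estimator}

\begin{lemma}\label{lem:truth}
Assume \eqref{eq:A} and fix $\delta\in(0,1)$. With probability $1-o(1)$ over $(G_1,G_2,\pi^*)$, the true scenario is $\delta$-plausible whatever the adversary does.
\end{lemma}

\begin{lemma}\label{lem:round}
From the law of a random matching $\mu$ one can construct a random matching $\muhat$ such that, uniformly over fixed matchings $M$, $\ \E\bigl|\,|\muhat\cap M|-\E|\mu\cap M|\,\bigr|=O(n^{8/9})$.
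\end{lemma}

Plausible scenarios are nearly consistent. Indeed, if $2\delta<1-p$, then no $f$ satisfies both bounds in (a) and (b). Hence any two members of $\Omega_\delta$ satisfy
\begin{equation}\label{eq:near}
\bigl|\bigl(M\cap(U_1'\times U_2')\bigr)\setminus M'\bigr|<\delta n .
\end{equation}
The next lemma makes the consistency exact. It also uses the fact that one bit cannot be strongly correlated with many independent bits. Call $P$ \emph{$L$-thin} if, in every scenario of its support, every node has at most $L$ neighbors in $U$. For an integer $L\ge1$, consider the condition
\begin{equation}\label{eq:CL}
\liminf_{n\to\infty}\ \max\Bigl\{(L+1)s-\tbinom{L+1}{2}q,\ (L+1)\rho^2\Bigr\}>1 .
\end{equation}

\begin{lemma}\label{lem:clean}
Assume \eqref{eq:A} and fix $\eta>0$ and $L$. For small enough $\delta$ and large $n$, the following holds for every observation. For each distribution $P$ on $\Omega_\delta$, there is a distribution $P'$ on a consistent family of scenarios with
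\[
|U_a|=n-b_a,\qquad |M|\ge(1-\gamma-\eta)n,\qquad \nu(P')\le\nu(P)+\eta n .
\]
If \eqref{eq:CL} holds, or if $\lambda\in\{0,1\}$, then $P'$ can be taken to be $L$-thin.
\end{lemma}

For a consistent family and neighbors $i\sim j$, the events $\{(i,j)\in M\}$ and $\{i,j\in U\}$ coincide. Hence $w_{ij}\ge h_i+h_j-1$. The weights of $P'$ thus form a pattern with
\begin{equation}\label{eq:stats}
|W_a|=n,\qquad c_a\le\beta_an,\qquad m\ge(1-\gamma-\eta)n .
\end{equation}

\begin{lemma}\label{lem:extremal}
\begin{enumerate}
\item[(i)] If a pattern with $m>0$ comes from an $L$-thin distribution on a consistent family, then
\[
\nu\ge\frac{2(k+1-L)m-Lc}{k(k+1)}\ \text{ for every integer }k\ge1,\qquad \nu\ge\frac{m^2}{(2L-1)m+Lc}.
\]
\item[(ii)] If it comes from a $2$-thin distribution on a consistent family, then $\nu\ge m-c/2$.
\item[(iii)] Every pattern satisfies $\frac94\tau\nu+\tau c_1+c_2/\tau\ge2m$ for all $\tau\ge1$.
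\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the minimax theorem for finite games, the matching $\mu$ of the hedging estimator satisfies
\[
\min_{\omega\in\Omega_\delta}\E|\mu\cap M_\omega|=\min_{P\text{ on }\Omega_\delta}\nu(P).
\]
By Lemma~\ref{lem:truth}, the true scenario is in $\Omega_\delta$ with probability $1-o(1)$. Lemma~\ref{lem:round}, Markov's inequality and Lemma~\ref{lem:clean} then show that, with probability $1-o(1)$,
\begin{equation}\label{eq:reduce}
\ov(\muhat,\pi^*)\ge\inf_{P'}\nu(P')-2\eta n .
\end{equation}
The infimum is over the distributions $P'$ supplied by Lemma~\ref{lem:clean}.

In case (i), $P'$ is $1$-thin. In case (ii), $2s-q-1=(2\rho-1)(1-q)$ is bounded below by a positive constant, so \eqref{eq:CL} holds with $L=1$ and $P'$ is again $1$-thin. Lemma~\ref{lem:extremal}(i) and \eqref{eq:stats} give $\nu(P')\ge(\varphi(\gamma)-\eta)n$ in both cases. In case (iii), \eqref{eq:CL} holds with $L=2$ because $3s-3q=3s(1-p)$. Lemma~\ref{lem:extremal}(ii) gives $\nu(P')\ge(1-3\gamma/2-\eta)n$. Since $\eta$ is arbitrary, $\aopt\ge\varphi(\gamma)$, and Theorem~\ref{thm:clone} gives equality.

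The deterministic estimator outputs the matching $M$ of the first scenario of $\Omega_\delta$ in a fixed order. At most $b$ pairs of $M$ contain a corrupt node. By Lemma~\ref{lem:truth} and \eqref{eq:near}, all but $\delta n$ of the others are correct with probability $1-o(1)$. The overlap is then at least $(1-2\gamma-\delta)n$.
\end{proof}

\subsection{Attacks on both networks}

In this subsection $\lambda\in(0,1)$, so that $\beta:=\min(\beta_1,\beta_2)>0$. Every feasible pattern with rational weights yields an attack once the correlation is small enough.

\begin{lemma}\label{lem:lift}
Suppose that a pattern is feasible at scale $N$ and that all its weights are multiples of $1/t$. If $q\to0$ and $\limsup ts<1$, then $\aopt\le\nu/N$.
\end{lemma}

A \emph{unit edge} is an isolated edge whose edge and node weights equal $1$. Unit edges repair small violations of feasibility. Suppose that a pattern has $|W_a|\le N$, $c_a\le(\beta_a+\eta)N$ and $m\ge(1-\gamma-\eta)N$. Take $K$ copies of it and $J=\lceil K\eta N/\beta\rceil$ unit edges. Since $\beta_aJ$ and $\gamma J$ are at least $K\eta N$, the union is feasible at scale $KN+J$. The ratio of its largest matching weight to its scale is
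\begin{equation}\label{eq:repair}
\frac{K\nu+J}{KN+J}\le\frac{\nu}{N}+\frac\eta\beta+\frac1{KN}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
(i) By \eqref{eq:stats} and \eqref{eq:repair} with $K\to\infty$, every $P'$ satisfies $\nu(P')\ge(\psi-\eta/\beta)n$. Now \eqref{eq:reduce} gives $\aopt\ge\psi$.

Conversely, take a feasible pattern with $\nu/N$ close to $\psi$. On a fixed graph the pattern constraints are linear with integer coefficients, so the weights can be approximated by rational weights that still form a pattern. By \eqref{eq:repair}, there are feasible rational patterns with $\nu/N$ arbitrarily close to $\psi$. If $s\to0$, Lemma~\ref{lem:lift} applies to each of them.

(ii) Let $\gamma<\gamma_c$, and assume by symmetry that $\beta_1\le\beta_2$. Lemma~\ref{lem:extremal}(iii) with $\tau=\sqrt{\beta_2/\beta_1}$ shows that every feasible pattern has
\[
\frac\nu N\ge\frac{8}{9\tau}\bigl(1-\gamma-\sqrt{\beta_1\beta_2}\bigr)=\frac8{9\tau}\Bigl(1-\frac\gamma{\gamma_c}\Bigr).
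\]

Now let $\gamma\ge\gamma_c$, which means $(1-\gamma)^2\le\beta_1\beta_2$. Given an integer $d_2\ge1$, put $d_1=\lceil d_2\beta_1/(1-\gamma)\rceil$ and $t=d_1+d_2-1$. Take the complete bipartite graph with $|W_a|=d_a$, edge weights $1/t$, and $h_v=r_v$. This is a pattern with
\[
m=\frac{d_1d_2}t,\qquad c_1=\frac{d_1-1}{d_2}\,m,\qquad c_2=\frac{d_2-1}{d_1}\,m,\qquad \nu\le\frac m{d_2}.
\]
For $N=m/(1-\gamma)$ we have $c_1\le\beta_1N$, $c_2\le(1-\gamma)^2N/\beta_1\le\beta_2N$, and $|W_a|=m+c_a\le N$. So the pattern is feasible, and
\begin{equation}\label{eq:complete}
\frac\nu N\le\frac{1-\gamma}{d_2},\qquad t<d_2\Bigl(1+\frac{\beta_1}{1-\gamma}\Bigr)\le\frac{d_2}{1-\gamma}.
\end{equation}
Letting $d_2\to\infty$ gives $\psi=0$.

(iii) Suppose that \eqref{eq:CL} holds. The second bound of Lemma~\ref{lem:extremal}(i) is increasing in $m$ and decreasing in $c$. Together with \eqref{eq:stats} and \eqref{eq:reduce}, it gives
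\begin{equation}\label{eq:L}
\aopt\ge\frac{(1-\gamma)^2}{(2L-1)(1-\gamma)+L\gamma}\ge\frac{(1-\gamma)^2}{2L}.
\end{equation}
Take $L=\lfloor1/\rho_0^2\rfloor$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pos}]
For $\lambda\in\{0,1\}$ we have $\gamma_c=1$, and Theorem~\ref{thm:main} applies. For $\lambda\in(0,1)$, sufficiency follows from Theorem~\ref{thm:weak} and $\rho\ge s(1-p)$. If $\gamma\ge\gamma_c$ and $\liminf s=0$, apply Theorem~\ref{thm:weak}(i) and (ii) along a subsequence on which $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Let $\ell=\lfloor\eta n\rfloor$ for a small $\eta>0$. Take $\ell$ hexagons, each with nodes $i_1,i_2,i_3$ on side 1, nodes $j_1,j_2,j_3$ on side 2, and edges $i_yj_z$ for $y\ne z$. Add $n-b-2\ell$ matched pairs, $b_2$ unmatched nodes on side 1 and $b_1$ on side 2. There are three equally likely scenarios. Scenario $t$ excludes $i_t$ and $j_t$ from $U$ in every hexagon. Its matching consists of the two remaining edges of each hexagon and the added pairs. The family is consistent. A hexagon node is in $U$ in only two scenarios, so Lemma~\ref{lem:realize} applies with $D=2$.

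Now double every node $j_z$ by cloning. A hexagon then has $1$ node outside $U$ on side 1 and $4$ on side 2. Its edges have weight $1/6$, so it contributes at most $1/2$ to $\nu$. Spend the remaining $b_1-\ell$ and $b_2-4\ell$ copies on the added pairs. Since $2<\gamma/(1-\gamma)<3$ and $\eta$ is small, \eqref{eq:stars} applies with $k=3$. Each side has $n$ nodes, the scenarios are admissible, and
\[
\nu(P)\le\frac\ell2+\frac{6(n-b-2\ell)-(b-5\ell)}{12}+1=\Bigl(\varphi(\gamma)-\frac\eta{12}\Bigr)n+O(1).
\]
Lemma~\ref{lem:confuse} finishes the proof.

(ii) Take two disjoint stars with two edges of weight $3/7$ each, centered on side 1. Join a third node on side 1 to all four leaves by edges of weight $1/7$. With $h_v=r_v$ this is a pattern, since $\frac67+\frac47=1+\frac37$ and $\frac47+\frac47=1+\frac17$. Its union with its mirror image has $|W_a|=7$, $m=32/7$, $c_a=17/7$ and $\nu\le2$. Take $K$ copies of this union, put $N=34K/(7\gamma)$, and add $J=\lceil(1-\gamma)N-32K/7\rceil\ge0$ unit edges. For large $K$ the result is feasible at scale $N$, and its largest matching has weight at most $2K+J\le(1-26\gamma/17)N+1$. Apply Lemma~\ref{lem:lift} with $t=7$ and let $K\to\infty$.

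(iii) Since $q\to0$, condition \eqref{eq:CL} holds with $L=\lfloor1/s\rfloor$, and \eqref{eq:L} gives the lower bound. If $s>1-\gamma$, then $\aopt\le\varphi(\gamma)<s$. Otherwise take $d_2=\lfloor(1-\gamma)/s\rfloor\ge(1-\gamma)/(2s)$ in \eqref{eq:complete}. Then $ts<1$, and Lemma~\ref{lem:lift} gives $\aopt\le2s$.
\end{proof}

\section{Discussion}

\paragraph{The remaining window} Suppose that $0<\lambda<1$ and that the correlation is a constant at most $1/2$. Outside case (iii) of Theorem~\ref{thm:main}, the exact value of $\aopt$ is not determined here. It is positive and lies between $\psi$ and $\varphi$. By Theorem~\ref{thm:sharp}, it depends on $s$. No closed form for $\psi$ is obtained for $\gamma<\gamma_c$, and the pattern behind the constant $26/17$ suggests that integrality plays a delicate role.

\paragraph{Estimators} The hedging estimator does not run in polynomial time. It is also randomized, and we do not know whether a deterministic estimator can attain $\varphi(\gamma)$.

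\section{Conclusion}

This work determined the optimal fraction of correctly matched nodes against a strong adversary when one network is corrupt, when the correlation exceeds $1/2$, and when the correlation vanishes. In the first two cases the best attack is cloning. For $\gamma\le1/2$ it costs the estimator the $\gamma n$ corrupt nodes and half as many uncorrupted ones. Under \eqref{eq:A}, the threshold for matching a positive fraction was found for all parameters. Attaining these limits with feasible algorithms remains open.

\appendix

\section{Proofs for the Adversaries}

\begin{proof}[Proof of Lemma~\ref{lem:confuse}]
First make each scenario admissible. Keep the endpoints of $n-b$ pairs of $M$, keep enough further nodes of $U_a$ to reach size $n-b_a$, and restrict $M$ to the kept nodes. This does not increase $\nu(P)$, and the given pair $F=(F_1,F_2)$ still follows every scenario.

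Draw $\omega\sim P$ and then a uniform bijection $\pi$ with $\pi\cap(U_1\times U_2)=M$, both independently of $F$. Such bijections exist because $U_1$ has at most $b_2$ unmatched nodes and $U_2$ has at most $b_1$. Given $(\omega,\pi)$, the pair $(F_1[U_1],F_2[U_2])$ is distributed as the restriction of a $\CER$ pair with correspondence $\pi$. Extend it to such a pair $(G_1,G_2)$ by sampling the other entries from their conditional law.

Relabel $V_1$ and $V_2$ by independent uniform permutations. The relabeled triple $(G_1,G_2,\pi)$ has the $\CER$ law. Given this triple, the adversary samples the relabeled $(\omega,F)$ from its conditional law and outputs $\B_a=V_a\setminus U_a$ and $\tG_a=F_a$. This is a legal corruption.

Return to the original labels. The output $\muhat$ is a function of $F$, the relabelings and the estimator's random bits, so it is independent of $(\omega,\pi)$. Hence $\E|\muhat\cap M|\le\nu(P)$. The nodes of $V_1\setminus\dom(M)$ form two classes, $U_1\setminus\dom(M)$ and $V_1\setminus U_1$. Given $\omega$, the law of $\pi$ is invariant under permutations of a class $C$. So $\P(\pi(i)=j\mid\omega)\le1/|C|$ for all $i\in C$ and all $j$. Each class thus contributes at most $1$ to the expected overlap.
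\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
Link two node pairs $e$ and $e'$ if $e'=M_\omega(e)$ for some $\omega$ in the family. Let $D_e\le D$ be the number of links at $e$. Take independent bits, one for each link and one for each pair. The bit of a link is zero with probability $(1+\rho x)^{-1}$. The bit of a pair $e$ is zero with probability $(1-q)(1+\rho x)^{D_e}$, which is at most $(1-q)(1+x)=1$. Make $e$ an edge if its own bit or the bit of one of its links equals one.

Each pair is a non-edge with probability $1-q$. Two linked pairs are both non-edges with probability $(1-q)^2(1+\rho x)=(1-q)^2+\rho q(1-q)$, so their correlation is $\rho$. Fix a scenario. By consistency, a pair in $U_1$ and a pair in $U_2$ are linked only if $M$ maps one to the other. The couples and the remaining entries therefore depend on disjoint sets of bits, and the graphs follow the scenario.

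The condition is clear for $D=1$. In general it follows from $Ds\le\log(1+x)/x$, and the right side tends to $1$ as $q\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
For each node $v$ choose $A_v\subseteq[t]$ of size $th_v$, and disjoint subsets $A_{v,e}\subseteq A_v$ of sizes $tw_e$ for the edges $e\ni v$. Let $e=ij$ with $i\in W_1$. Since $h_j-w_e\le1-h_i$, there is a permutation $g_e$ of $[t]$ that maps $A_{j,e}$ onto $A_{i,e}$ and maps $A_j\setminus A_{j,e}$ outside $A_i$.

Form a graph with nodes $(v,g)$, where $g$ ranges over the permutations of $[t]$. For each $e=ij$ and each $g$, join $(i,g)$ to $(j,gg_e)$. For $\omega\in[t]$, put $(v,g)$ in $U$ when $\omega\in gA_v$, and let $M_\omega$ consist of all edges with both ends in $U$. The edge from $(i,g)$ to $(j,gg_e)$ lies in $M_\omega$ exactly when
\[
\omega\in g(A_i\cap g_eA_j)=gA_{i,e}=(gg_e)A_{j,e}.
\]
The sets $A_{v,e}$ at a node are disjoint, so $M_\omega$ is a matching. These $t$ scenarios are consistent by construction. Each excludes $t!\,c_a$ nodes of side $a$ from $U$ and has $|M_\omega|=t!\,m$. For uniform $\omega$, every edge above $e$ has weight $w_e$. A matching of the new graph projects to $t!$ times a fractional matching of the pattern. The bipartite matching polytope is integral, so its weight is at most $t!\,\nu$.

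Put $N'=t!\,N$ and fix an integer $K_0\ge3/(\gamma N')$. Take $K=\lfloor n/N'\rfloor-K_0$ copies of this graph, all governed by the same $\omega$. Add $\lfloor n-KN'\rfloor=O(1)$ pairs that are always matched. Fill each side up to $n$ nodes with unmatched nodes that are always in $U$. The number of excluded nodes on side $a$ is an integer at most $\beta_an$, hence at most $b_a$. Also,
\[
|M|\ge(1-\gamma)KN'+n-KN'-1\ge n-\gamma n+\gamma K_0N'-1\ge n-b .
\]
Finally, $\nu(P)\le n\nu/N+O(1)$. Apply Lemma~\ref{lem:realize} with $D=t$, and then Lemma~\ref{lem:confuse}.
\end{proof}

\section{Proofs for the Hedging Estimator}

\begin{proof}[Proof of Lemma~\ref{lem:truth}]
If $p<1/n$ and $n\ge3$, then $np\log(1/p)\le\log n$. So \eqref{eq:A} forces $p\ge1/n$ for large $n$, and hence $nps^2\to\infty$.

Identify $V_2$ with $V_1$ through $\pi^*$. The vectors $Y_e=(G_1(e),G_2(e))$ are then independent. For the true scenario, (a)--(c) involve only uncorrupted entries. It therefore suffices to prove the bounds for $G_1$ and $G_2$, simultaneously for all $S$ with $|S|\ge\delta n$. Write $R=\binom{|S|}2=\Theta(n^2)$.

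The counts in (a) and (c) are binomial with mean at least $Rps^2$. By the Chernoff bound, each fails with probability at most $2\exp(-\delta^2Rps^2/3)$. There are at most $3\cdot2^n$ such counts, and $nps^2\to\infty$.

In (b), $f$ is an injection without fixed points, and $Rd(f)=\sum_{e\subseteq S}G_a(e)G_{a'}(f(e))$ for some sides $a,a'$. A term with $f(e)=e$ arises only when $f$ swaps the ends of $e$. There are at most $n/2\le\delta Rps^2/2$ such terms. Let $X$ be the sum of the others. Each of them is a $\mathsf{Bern}(q^2)$ function of $Y_e$ and $Y_{f(e)}$, and it shares an index with at most two other terms. So they split into three classes, each consisting of independent terms. H\"older's inequality gives, for $\theta>0$,
\[
\E e^{\theta X}\le\exp\bigl(Rq^2(e^{3\theta}-1)/3\bigr).
\]
Take $y=\delta/(2p)$ and $3\theta=\log(1+y)$, and let $H(y)=(1+y)\log(1+y)-y$. Then
\[
\P\bigl(X\ge Rq^2+\delta Rps^2/2\bigr)\le\exp\bigl(-Rq^2H(y)/3\bigr).
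\]
The function $pH(\delta/(2p))/\log(1/p)$ is positive and continuous on $(0,1)$, with limits $\delta/2$ at $0$ and $\infty$ at $1$. It is thus bounded below by a positive constant. So the exponent has order at least $n^2ps^2\log(1/p)$, which is $\omega(n\log n)$ by \eqref{eq:A}. A union bound over at most $3(n+1)^n$ choices of $f$ and sides completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $K=\lceil n^{1/3}\rceil$ and $T=\lceil n^{2/9}\rceil$. Draw independent copies $\mu_1,\dots,\mu_T$ of $\mu$, and set $\sigma_1=\mu_1$. For $t\ge2$, the symmetric difference of $\sigma_{t-1}$ and $\mu_t$ is a union of disjoint paths and cycles with at most $2n$ edges in all. Delete at most $4n/K$ edges so that every remaining component has at most $K$ edges. Independently in each component, keep the edges of $\mu_t$ with probability $1/t$, and otherwise keep those of $\sigma_{t-1}$. Together with $\sigma_{t-1}\cap\mu_t$, the kept edges form a matching $\sigma_t$. Output $\muhat=\sigma_T$.

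Put $Y_t=|\sigma_t\cap M|$, $Z_t=|\mu_t\cap M|$ and $\Delta_t=Y_t-(1-1/t)Y_{t-1}-Z_t/t$. Given $\sigma_{t-1}$ and $\mu_t$, the mean of $\Delta_t$ has absolute value at most $4n/K$, and its variance is at most $2nK$. So $\E|\Delta_t|=O(n^{2/3})$. By induction,
\[
Y_T-\frac1T\sum_{t=1}^TZ_t=\sum_{t=2}^T\frac tT\,\Delta_t,
\]
which has expected absolute value $O(Tn^{2/3})$. The average of the $Z_t$ has mean $\E|\mu\cap M|$ and standard deviation at most $n/\sqrt T$. Both errors are $O(n^{8/9})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
\emph{Step 1: few nodes have many partners.} Assume \eqref{eq:CL}, put $\ell=L+1$, and let $\omega_0,\dots,\omega_\ell\in\Omega_\delta$. Let $S$ be the set of nodes $v$ on one side whose partners $M_{\omega_1}(v),\dots,M_{\omega_\ell}(v)$ exist, are distinct, and all lie in the set $U$ of $\omega_0$. We claim that $|S|<\delta n$.

Suppose not, and let $e$ be a uniform pair in $S$. Let $Y$ indicate that $e$ is an observed edge, and let $X_t$ indicate that $M_{\omega_t}(e)$ is one. By (c), $\E Y$ and $\E X_t$ are within $\delta q$ of $q$. By (a), $\E[X_tY]\ge(1-\delta)qs$. For $t\ne t'$, the map $M_{\omega_t}(v)\mapsto M_{\omega_{t'}}(v)$ has no fixed points, so (b) for $\omega_0$ gives $\E[X_tX_{t'}]\le q^2+\delta qs$.

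Bits satisfy $Y\sum_tX_t\le Y+\sum_{t<t'}X_tX_{t'}$. Taking expectations and dividing by $q$ gives
\[
\ell s-\tbinom\ell2q\le1+O(\delta).
\]
Next, using $qs-q^2=\rho q(1-q)$,
\[
0\le\E\Bigl[\Bigl(Y-q-\rho\sum_t(X_t-q)\Bigr)^2\Bigr]\le q(1-q)(1-\ell\rho^2)+O(\delta q).
\]
The implied constants depend only on $L$, and $1-q$ is bounded away from zero. So $\ell\rho^2\le1+O(\delta)$. For small $\delta$ and large $n$, these two bounds contradict \eqref{eq:CL}.

\emph{Step 2: sampling.} Let $T=\lceil\eta^{-2}\rceil$. Draw $T$ scenarios independently from $P$, and let $\widehat P$ be their empirical distribution, with weights $\widehat w$. For each $i\in V_1$,
\[
\E\sum_j(\widehat w_{ij}-w_{ij})^2\le\frac1T\sum_jw_{ij}\le\frac1T,
\]
so $\E\max_j|\widehat w_{ij}-w_{ij}|\le\eta$. Summing over $i$ shows that some sample has $\nu(\widehat P)\le\nu(P)+\eta n$. Fix this sample.

\emph{Step 3: deletion.} Call a pair $(i,j)$ bad if it is matched in one sampled scenario and lies in $(U_1\times U_2)\setminus M$ in another. By \eqref{eq:near}, there are at most $T^2\delta n$ bad pairs. Delete them from all the sampled matchings. If \eqref{eq:CL} holds, also delete every pair containing a node that lies in a set $S$ of Step 1, for some choice of $\omega_0,\dots,\omega_\ell$ from the sample. There are at most $2T^{L+2}\delta n$ such nodes.

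Let $P'$ be the resulting distribution. Its scenarios are consistent, and $\nu(P')\le\nu(\widehat P)$. Each matching loses at most $(T^2+2T^{L+2})\delta n$ pairs, which is at most $\eta n$ for small $\delta$. Under \eqref{eq:CL}, a node with $L+1$ neighbors in some $U$ would have lost all its pairs. So $P'$ is $L$-thin.

Finally, let $\lambda\in\{0,1\}$, and assume by symmetry that $U_2=V_2$ in every scenario. By consistency, $j\in V_2$ is matched to each of its neighbors in $U_1$, so it has at most one there. If $i\in V_1$ has a neighbor, take a scenario with $i\in U_1$. There $i$ is matched to each of its neighbors, so it has only one. Thus $P'$ is $1$-thin.
\end{proof}

\section{Proofs for Patterns}

\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
(i) Let $Q$ be the sum of $\min(w_e,w_{e'})$ over unordered pairs of distinct edges that share a node. Averaging the thinness condition over scenarios gives $\sum_{u\sim v}h_u\le L$ for every $v$. By the Cauchy-Schwarz inequality,
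\[
\Bigl(\sum_{u\sim v}\sqrt{w_{uv}}\Bigr)^2\le L\sum_{u\sim v}\frac{w_{uv}}{h_u}.
\]
Sum over $v$. The left side is at least $2m+2Q$. The right side is $L\sum_ur_u/h_u$, summed over non-isolated nodes, and $r_u/h_u\le r_u+1-h_u$ because $r_u\le h_u$. Hence
\begin{equation}\label{eq:Q}
2Q\le2(L-1)m+Lc .
\end{equation}

Color the edges in order of non-increasing weight. Give each edge the least positive integer not used by an earlier edge that meets it. An edge of color $y$ meets at least $y-1$ earlier edges, each at least as heavy. If $m_y$ is the total weight of color $y$, it follows that $\sum_y(y-1)m_y\le Q$. Each color class is a matching, so $m_y\le\nu$. Therefore
\[
km\le\sum_y(y-1)m_y+\sum_{y\le k}(k-y+1)m_y\le Q+\frac{k(k+1)}2\,\nu .
\]
With \eqref{eq:Q}, this is the first bound. For the second, put $x=1+2Q/m$ and $k=\lfloor x\rfloor$. Since $(x-k)(k+1-x)\ge0$,
\[
\nu\ge m\,\frac{2k+1-x}{k(k+1)}\ge\frac mx=\frac{m^2}{m+2Q},
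\]
and \eqref{eq:Q} applies again.

(ii) For $u\sim v$, consistency gives $P(u\in U,\,v\notin U)=h_u-w_{uv}\ge r_u-w_{uv}$. Hence $1-h_v\ge r_u-w_{uv}$ for each neighbor $u$. By thinness, also $2(1-h_v)\ge\sum_{u\sim v}(r_u-w_{uv})$. Let $d_u$ be the degree of $u$. Use the first bound at the leaves and the second at all other nodes to get
\[
c\ge\Phi:=\frac12\sum_u(d_u-1)r_u+\frac12\sum_{v\text{ leaf},\ u\sim v}\min(w_{uv},\,r_u-w_{uv}).
\]
We prove $\Phi\ge2(m-\nu)$ for every edge-weighted bipartite graph, by induction on the number of edges.

Suppose that some $u$ has $d_u\ge3$. Delete its lightest edge $uv$, of weight $w$. Then $m-\nu$ drops by at most $w$. The term of $u$ in the first sum drops by $(r_u+(d_u-2)w)/2\ge2w$. No existing term increases. A new term appears only if $d_v=2$. It is at most $r_v/2$, and this is offset by the loss of the term $r_v/2$ of $v$ in the first sum. So $\Phi$ drops by at least $2w$, and the induction applies.

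Otherwise every component is an isolated node, an even cycle or a path. An isolated node or a single edge has $\Phi=m-\nu=0$. An even cycle has $\Phi=m$ and $\nu\ge m/2$. For a path with weights $w_1,\dots,w_k$ and $k\ge2$, put $y=\max(w_1-w_2,0)$ and $y'=\max(w_k-w_{k-1},0)$. Then $\Phi=m-(y+y')/2$. The odd edges and the even edges form two matchings of total weight $m$, and the second edge can be exchanged for the first. So $2\nu\ge m+y$, and likewise $2\nu\ge m+y'$. Averaging gives $\Phi\ge2(m-\nu)$.

(iii) The numbers $z_{ij}=w_{ij}/\max(h_i,h_j)$ form a fractional matching, so $\sum w_{ij}z_{ij}\le\nu$. For an edge $ij$ with $i\in W_1$, put $x=1/h_i-1$ and $y=1/h_j-1$. The constraint $w_{ij}\ge h_i+h_j-1$ gives
\[
z_{ij}\ge\frac{\max(1-xy,0)}{1+\max(x,y)}.
\]
We claim that
\begin{equation}\label{eq:edge}
\tfrac94\tau\,\frac{\max(1-xy,0)}{1+\max(x,y)}+\tau x+\frac y\tau\ge2 .
\end{equation}
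If $x>y$, exchanging $x$ and $y$ does not increase the left side, so assume $x\le y$. If $xy\ge1$, the claim follows from the AM-GM inequality. Otherwise the left side is affine in $x$ on $[0,\min(y,1/y)]$, and it suffices to check the endpoints. At $x=0$ it equals
\[
\frac{9\tau}{4(1+y)}+\frac{1+y}\tau-\frac1\tau\ge3-\frac1\tau\ge2 .
\]
At $x=y\le1$ it equals $\frac94\tau(1-y)+(\tau+1/\tau)y\ge2$. The endpoint $x=1/y$ was treated above.

Multiply \eqref{eq:edge} by $w_{ij}$ and sum over the edges. Since $r_v(1/h_v-1)\le1-h_v$, the terms in $x$ sum to at most $\tau c_1$ and those in $y$ to at most $c_2/\tau$. This gives $\frac94\tau\nu+\tau c_1+c_2/\tau\ge2m$.
\end{proof}

\end{document}
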